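\documentclass{amsart}
\usepackage{amssymb}

\title{Support containment for products of $\mathfrak{sl}_n$ characters via straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Suppose that two pairs $\lambda,\mu$ and $\nu,\rho$ of dominant weights of $\mathfrak{sl}_n$ have the same sum, and that the second pair lies in the smallest alcoved polytope containing the first. Dobrovolska and Pylyavskyy showed that each irreducible constituent of $V_\lambda\otimes V_\mu$ is then a constituent of $V_\nu\otimes V_\rho$. We give a short proof of their theorem. It starts from the Horn-Klyachko inequalities, as theirs does. The rest of their argument, including the Schur positivity of Temperley-Lieb immanants, is replaced by one application of the straightening law for a product of two minors.
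\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\lambda$ be a dominant weight of $\mathfrak{sl}_n$. We represent it by a partition $(\lambda_1,\dots,\lambda_n)$ with $\lambda_n=0$, and write $V_\lambda$ for the corresponding irreducible module and $\chi_\lambda$ for its character. For an arbitrary partition $\gamma$ with at most $n$ parts, put $\chi_\gamma=\chi_{(\gamma_1-\gamma_n,\dots,\gamma_n-\gamma_n)}$. The Littlewood-Richardson coefficients are the nonnegative integers defined by the expansion $s_\lambda s_\mu=\sum_\gamma c_{\lambda,\mu}^{\gamma}s_\gamma$ of a product of Schur functions. They also multiply characters \cite{Sta}:
\begin{equation}\label{product}
\chi_\lambda\chi_\mu=\sum_{\gamma\text{ with at most $n$ parts}}c_{\lambda,\mu}^{\gamma}\,\chi_\gamma .
\end{equation}

If $\lambda$ and $\mu$ move towards each other while their sum stays fixed, one expects $V_\lambda\otimes V_\mu$ to grow. To make this precise, let $P_{\lambda,\mu}$ be the \emph{minimal alcoved polytope} containing $\lambda$ and $\mu$. It consists of the points $\tau$ such that, for all $i$ and $j$,
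$$\min(\lambda_i-\lambda_j,\ \mu_i-\mu_j)\le\tau_i-\tau_j\le\max(\lambda_i-\lambda_j,\ \mu_i-\mu_j).$$
Lam, Postnikov and Pylyavskyy conjectured that $V_\lambda\otimes V_\mu$ embeds in $V_\nu\otimes V_\rho$ whenever $\lambda+\mu=\nu+\rho$ and $\nu,\rho\in P_{\lambda,\mu}$; see \cite[Conjecture 1]{DP}. Special cases appear in \cite{LPP, CFS}. The conjecture was proved by Speyer \cite{Spe}, whose method is extended in \cite{LN, Liu}. For related recent work see \cite{Fus, Aff, GJ}.

\begin{example}\label{ex}
The weights $\lambda=(1,1,1,0)$, $\mu=(3,2,0,0)$, $\nu=(2,2,0,0)$ and $\rho=(2,1,1,0)$ of $\mathfrak{sl}_4$ satisfy these conditions, and
\begin{align*}
\chi_\lambda\chi_\mu&=\chi_{(4,3,1,0)}+\chi_{(3,1,0,0)}+\chi_{(2,2,0,0)},\\
\chi_\nu\chi_\rho&=\chi_{(4,3,1,0)}+\chi_{(3,1,0,0)}+\chi_{(2,2,0,0)}+\chi_{(3,3,2,0)}+\chi_{(2,1,1,0)}.
\end{align*}
\end{example}

Our subject is the following theorem of Dobrovolska and Pylyavskyy.

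\begin{theorem}[\cite{DP}]\label{main}
Let $\lambda,\mu,\nu,\rho$ be dominant weights of $\mathfrak{sl}_n$ with $\lambda+\mu=\nu+\rho$ and $\nu,\rho\in P_{\lambda,\mu}$. If $\chi_\kappa$ has a nonzero coefficient in $\chi_\lambda\chi_\mu$, then it has a nonzero coefficient in $\chi_\nu\chi_\rho$.
\end{theorem}

We take two ideas from \cite{DP}. The first is to deduce the Horn-Klyachko inequality for $\nu,\rho$ indexed by a triple $(I,J,K)$ from an inequality for $\lambda,\mu$ in which the elements of $I$ and $J$ have been redistributed. (Such redistributions occur earlier in \cite{FFLP}.) The second is to regard $I$ and $J$ as sets of rows of a Jacobi-Trudi matrix. In \cite{DP} these ideas are carried out by matching $I$ with $J$ so that any set of matched pairs may be exchanged. That takes a recoloring argument for Temperley-Lieb diagrams, together with the positivity theorem of Rhoades and Skandera \cite{RS1, RS2}, which rests on Haiman's work \cite{Hai} and on Kazhdan-Lusztig theory.

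The new observation is that one redistribution suffices, and that it can be read off from the classical straightening law once the rows are sorted by the value of $\lambda_i-\mu_i$. The signs in that law do no harm, since we use only that a nonzero sum has a nonzero term. Pl\"ucker relations have been applied to Jacobi-Trudi matrices before, for instance in \cite{Kle, BM}, to obtain identities and Schur positive differences.

Beyond textbook facts on Schur functions, the only result we quote without proof is the theorem of Klyachko and Knutson-Tao, which is quoted in \cite{DP} as well. Speyer's proof does not use that theorem and, unlike ours, compares multiplicities. On the other hand, even for supports it requires a new Littlewood-Richardson rule and a symmetry of that rule, both obtained from hives through the octahedron recurrence, followed by a discrete convexity argument. No combinatorial model enters the argument below.

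Section \ref{hi} recalls the Horn-Klyachko inequalities and identifies the redistributions we need. Section \ref{st} recalls the straightening law, with its proof. Section \ref{pf} puts the two together.

\section{Horn-Klyachko inequalities}\label{hi}

Write $[n]=\{1,\dots,n\}$. For $\alpha\in\mathbb Z^n$ and $I\subseteq[n]$, put $\alpha_I=\sum_{i\in I}\alpha_i$ and $|\alpha|=\alpha_{[n]}$. To a subset $I=\{i_1<\dots<i_r\}$ attach the partition
$$\pi(I)=(i_r-r,\ \dots,\ i_2-2,\ i_1-1).$$
Let $T_r^n$ be the set of triples $(I,J,K)$ of $r$-element subsets of $[n]$ for which $s_{\pi(K)}$ has a nonzero coefficient in $s_{\pi(I)}s_{\pi(J)}$. The following criterion is due to Klyachko \cite{Kl} and Knutson and Tao \cite{KT}; an exposition is given in \cite{Ful}.

\begin{theorem}\label{horn}
Let $\alpha,\beta,\gamma$ be partitions with at most $n$ parts. Then $c_{\alpha,\beta}^{\gamma}>0$ if and only if $|\gamma|=|\alpha|+|\beta|$ and
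$$\gamma_K\le\alpha_I+\beta_J\qquad\text{for all $1\le r<n$ and all $(I,J,K)\in T_r^n$.}$$
\end{theorem}

Let $\preceq$ be a total order on $[n]$, not necessarily the usual one. For $r$-element subsets $A=\{a_1\prec\dots\prec a_r\}$ and $I=\{i_1\prec\dots\prec i_r\}$, write $A\preceq I$ if $a_p\preceq i_p$ for every $p$.

\begin{definition}
Let $A,B,I,J$ be $r$-element subsets of $[n]$. We call $(A,B)$ a \emph{lowering} of $(I,J)$ with respect to $\preceq$ if
$$A\preceq I,\qquad A\preceq J,\qquad A\uplus B=I\uplus J,$$
where $\uplus$ is the union of multisets, with multiplicities added.
\end{definition}

\begin{lemma}\label{compare}
Let $\lambda,\mu,\nu,\rho$ be as in Theorem \ref{main}, and let $\preceq$ be a total order on $[n]$ along which $\lambda_i-\mu_i$ weakly increases. Then every lowering $(A,B)$ of $(I,J)$ with respect to $\preceq$ satisfies
$$\lambda_A+\mu_B\le\nu_I+\rho_J.$$
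\end{lemma}

\begin{proof}
Put $x=\nu-\mu$ and $y=\rho-\mu$, so that $\lambda=\mu+x+y$. If $i\preceq j$, then $\mu_j-\mu_i\le\lambda_j-\lambda_i$. Since $\nu_j-\nu_i$ lies between these two numbers, $\mu_j-\mu_i\le\nu_j-\nu_i$, that is, $x_i\le x_j$. Likewise $y_i\le y_j$. Hence $A\preceq I$ gives $x_A\le x_I$, and $A\preceq J$ gives $y_A\le y_J$. As $\mu_A+\mu_B=\mu_I+\mu_J$, we get
\[
\lambda_A+\mu_B=\mu_A+\mu_B+x_A+y_A\le\mu_I+\mu_J+x_I+y_J=\nu_I+\rho_J.\qedhere
\]
\end{proof}

\section{The straightening law}\label{st}

Let $X$ be an $n\times r$ matrix over a commutative $\mathbb Q$-algebra. For an $r$-element subset $I\subseteq[n]$, let $\Delta_I$ be the maximal minor of $X$ with row set $I$. The next statement is the quadratic case of the straightening law, which goes back to Young and Hodge \cite{Hod}. We include the standard proof; compare \cite[Chapter 4]{BV} and \cite[Section 3.1]{Stu}.

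\begin{theorem}\label{straight}
Fix any total order on $[n]$. Then $\Delta_I\Delta_J$ is a $\mathbb Q$-linear combination of products $\Delta_A\Delta_B$ in which $(A,B)$ is a lowering of $(I,J)$.
\end{theorem}

\begin{proof}
Reordering the rows changes minors only by signs, so we may assume that the order is the usual one, $\le$. We may also assume that the entries $z_{iq}$ of $X$ are independent indeterminates. Call a pair $(A,B)$, and the product $\Delta_A\Delta_B$, \emph{standard} if $A\le B$.

\emph{Step 1: $\Delta_I\Delta_J$ is a combination of standard products $\Delta_A\Delta_B$ with $A\le I$ and $A\uplus B=I\uplus J$.} We use induction on the sum of the elements of $I$. Let $I=\{i_1<\dots<i_r\}$ and $J=\{j_1<\dots<j_r\}$. If $(I,J)$ is standard, there is nothing to prove. Otherwise, for some $p$,
\begin{equation}\label{chain}
j_1<\dots<j_p<i_p<\dots<i_r .
\end{equation}
Let $v_1,\dots,v_n$ be the rows of $X$, and antisymmetrize
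$$\det(v_{i_1},\dots,v_{i_r})\,\det(v_{j_1},\dots,v_{j_r})$$
over the $r+1$ arguments listed in \eqref{chain}, namely the last $r-p+1$ of the first determinant and the first $p$ of the second. The result is zero, because an alternating multilinear function of $r+1$ vectors in an $r$-dimensional space vanishes. Each permutation that moves no argument from one determinant to the other contributes $\Delta_I\Delta_J$. Every other permutation contributes either $0$ or $\pm\Delta_{I'}\Delta_{J'}$, where $I'\uplus J'=I\uplus J$ and $I'$ arises from $I$ by replacing at least one element by a strictly smaller one and increasing none. Thus $I'\le I$ and $I'$ has a smaller sum. Solve for $\Delta_I\Delta_J$ and apply the induction hypothesis to each $(I',J')$.

\emph{Step 2: the standard products are linearly independent.} Order monomials lexicographically with $z_{11}>\dots>z_{1r}>z_{21}>\dots>z_{nr}$. For $A=\{a_1<\dots<a_r\}$ and $B=\{b_1<\dots<b_r\}$, the leading monomial of $\Delta_A\Delta_B$ is $\prod_q z_{a_qq}z_{b_qq}$. A standard pair is determined by this monomial, since $a_q\le b_q$ for all $q$.

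Now apply Step 1 to both $(I,J)$ and $(J,I)$. By Step 2 the two expansions of $\Delta_I\Delta_J$ coincide, so each of their nonzero terms has both $A\le I$ and $A\le J$.
\end{proof}

\section{Proof of the main theorem}\label{pf}

Applied to a Jacobi-Trudi matrix, the straightening law produces a lowering that stays in $T_r^n$.

\begin{lemma}\label{exchange}
Fix any total order on $[n]$. If $(I,J,K)\in T_r^n$, then $(A,B,K)\in T_r^n$ for some lowering $(A,B)$ of $(I,J)$.
\end{lemma}

\begin{proof}
Let $X=(h_{i-q})_{i\in[n],\,q\in[r]}$, where $h_k$ is the complete homogeneous symmetric function, $h_0=1$, and $h_k=0$ for $k<0$. For any $r$-element subset $A$, reversing both the rows and the columns of $\Delta_A$ turns it into $\det(h_{\pi(A)_p-p+q})_{p,q=1}^r$. So $\Delta_A=s_{\pi(A)}$ by the Jacobi-Trudi identity \cite[Theorem 7.16.1]{Sta}. Theorem \ref{straight} now gives
$$s_{\pi(I)}s_{\pi(J)}=\sum_{(A,B)}m_{A,B}\,s_{\pi(A)}s_{\pi(B)},\qquad m_{A,B}\in\mathbb Q,$$
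where the sum is over lowerings of $(I,J)$. The coefficient of $s_{\pi(K)}$ is nonzero on the left, so it is nonzero in some product on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All four weights are represented with last coordinate $0$, so $\lambda+\mu=\nu+\rho$ holds in $\mathbb Z^n$. By \eqref{product}, it is enough to show that $c_{\lambda,\mu}^{\gamma}>0$ implies $c_{\nu,\rho}^{\gamma}>0$ for every partition $\gamma$ with at most $n$ parts.

Suppose $c_{\lambda,\mu}^{\gamma}>0$. Then $|\gamma|=|\lambda|+|\mu|=|\nu|+|\rho|$. Order $[n]$ so that $\lambda_i-\mu_i$ weakly increases, breaking ties arbitrarily. Given $(I,J,K)\in T_r^n$ with $1\le r<n$, Lemma \ref{exchange} provides a lowering $(A,B)$ of $(I,J)$ with $(A,B,K)\in T_r^n$. By Theorem \ref{horn} for $\lambda,\mu,\gamma$ and Lemma \ref{compare},
$$\gamma_K\le\lambda_A+\mu_B\le\nu_I+\rho_J.$$
Thus $\nu,\rho,\gamma$ satisfy all the conditions of Theorem \ref{horn}, and $c_{\nu,\rho}^{\gamma}>0$.
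\end{proof}

\begin{example}
In Example \ref{ex} we have $\lambda-\mu=(-2,-1,1,0)$, so the order is $1\prec2\prec4\prec3$. The triple $(I,J,K)=(\{1,3\},\{2,4\},\{3,4\})\in T_2^4$ requires $\gamma_3+\gamma_4\le\nu_I+\rho_J=3$. The inequalities for $\lambda,\mu$ indexed by $(I,J,K)$ and $(J,I,K)$ give only $\gamma_3+\gamma_4\le4$. Straightening yields
$$\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23},\qquad\text{that is,}\qquad s_{1}s_{21}=s_{\varnothing}s_{22}+s_{2}s_{11}.$$
The function $s_{\pi(K)}=s_{22}$ occurs in the first product on the right. So we take $A=\{1,2\}$ and $B=\{3,4\}$, and obtain $\gamma_3+\gamma_4\le\lambda_A+\mu_B=2$.
\end{example}

\end{document}
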